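# Nearly saturated orthogonal Latin hypercubes via circulant weighing designs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Orthogonal Latin hypercubes are standard designs for computer experiments. A basic open question is how many factors such a design can accommodate in $n$ runs. We show that the answer is $(1-o(1))n$ for all $n\not\equiv2\pmod 4$, which matches the upper bound $n-1$ asymptotically. When $n\equiv2\pmod4$, orthogonality is impossible, and we obtain $(1-o(1))n$ factors with every correlation at its least possible magnitude. The designs are assembled from circulant weighing designs and completed by inserting runs. They are $A$- and $D$-optimal among Latin hypercubes.

## 1. Introduction

Latin hypercubes [McKay, Beckman and Conover (1979)] are widely used for exploring expensive computer models. In an $n$-run Latin hypercube, each factor takes $n$ equally spaced levels, once each. The design is orthogonal if its columns are uncorrelated. When many inputs must be screened, one would like to know the largest number $m^*(n)$ of columns of an $n$-run orthogonal Latin hypercube. Clearly $m^*(n)\le n-1$. Lin, Bingham, Sitter and Tang (2010) proved that $m^*(n)\ge2$ exactly when $n\ge4$ and $n\not\equiv2\pmod4$, and raised the problem of determining $m^*(n)$.

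Many constructions are available for special run sizes. Ye (1998) obtained $2k-2$ columns for $n=2^k$ or $2^k+1$, and Sun, Liu and Lin (2009) raised this to $2^{k-1}$. Steinberg and Lin (2006) obtained $k\lfloor(n-1)/k\rfloor$ columns when $n=2^k$ and $k$ is itself a power of two. Other families are due to Pang, Liu and Lin (2009), Lin, Mukerjee and Tang (2009), Lin et al. (2010) and Sun and Tang (2017). To our knowledge, $m^*(n)/n$ has been shown to approach one only along very sparse sequences, and no linear lower bound has been given for all admissible $n$.

We prove that
$$m^*(n)=(1-o(1))\,n\qquad\text{as } n\to\infty,\quad n\not\equiv2\pmod 4 .$$
We also prove the corresponding statement for $n\equiv2\pmod4$, with least possible correlations in place of zero correlations.

Our inserted constant runs and optimality argument follow the treatment of fMRI designs by Cheng and Kao (2015), who view a stimulus sequence as a circulant weighing design. A Hadamard sequence gives the Gram matrix $(N+1)I-J$, which is deficient only in the constant direction. Each inserted constant run adds $J$, and a congruence on the inner products shows that the resulting designs are optimal. We use circulants whose entries in a column are all distinct, but whose Gram matrices still add up to a multiple of $pI-J$. The levels that they leave unused are placed in inserted runs, which repair the deficiency exactly. We also draw on Young's (2026) construction of partial Hadamard matrices, where a square array deficient on a small subspace is completed by appended blocks. Specific borrowed ingredients are credited where they appear.

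Section 2 gives the optimality criteria and constructs the inserted runs, which already yields a linear lower bound. Section 3 constructs the nearly saturated designs, and Section 4 concludes. Two lemmas are proved in the Appendix.

## 2. Designs with a linear number of factors

### 2.1. Model and optimality criteria

Let $L_n=\{i-(n+1)/2: i=1,\dots,n\}$, and let $l_n$ be the column vector listing $L_n$. Put
$$C_n=l_n^Tl_n=\frac{n(n^2-1)}{12},\qquad e_n=\begin{cases}1/2,& n\equiv2\pmod4,\\0,&\text{otherwise.}\end{cases}$$
Then $C_n-e_n$ is an integer. We write $\mathbf 1$ for a vector of ones and $J$ for a square matrix of ones. A *sign matrix* has entries $\pm1$.

An $\mathrm{LH}(n,m)$ is an $n\times m$ matrix $X$ whose columns are rearrangements of $l_n$. Consider the first-order model $y=\theta_0\mathbf 1+X\theta+\varepsilon$ with uncorrelated errors of equal variance. Since $X^T\mathbf 1=0$, the information matrix for $\theta$ is $X^TX$. A *type 1 criterion* is $\sum_i f(\lambda_i)$, where the $\lambda_i$ are the eigenvalues of this matrix, $f'<0$, $f''>0$, $f'''<0$ and $f(0+)=f(0)=\infty$. The $A$- and $D$-criteria are examples.

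**Lemma 2.1.** *Let $u$ and $v$ be rearrangements of a list of real numbers whose differences are integers. Then $u^Tv\equiv u^Tu\pmod 1$.*

*Proof.* The integer vector $u-v$ has sum zero. Hence $\|u-v\|^2=2(u^Tu-u^Tv)$ is even. ∎

Our target is therefore
$$X^TX=(C_n-e_n)I_m+e_nJ_m. \tag{2.1}$$

**Lemma 2.2.** *An $\mathrm{LH}(n,m)$ with $m\ge2$ that satisfies (2.1) minimizes the absolute correlation of every pair of columns, and every type 1 criterion, among all $\mathrm{LH}(n,m)$.*

*Proof.* By Lemma 2.1, every competing information matrix has diagonal entries $C_n$ and off-diagonal entries of magnitude at least $e_n$. This proves the first claim. For $e_n=0$, the second follows from convexity. For $e_n=1/2$, we use Theorem 2.1 of Cheng (1980), as in Lemmas 2.4 and 2.5 of Cheng and Kao (2015). In a class of nonnegative definite matrices with equal traces, that theorem gives type 1 optimality of any member that minimizes the trace of its square and has eigenvalues $\lambda_1>\lambda_2=\dots=\lambda_m>0$. The matrix (2.1) has both properties. ∎

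### 2.2. Weighing designs with deleted and inserted runs

For large multiples $N$ of four, there are at least $(1/2-o(1))N$ mutually orthogonal sign vectors of length $N$ [de Launey and Levin (2010), Theorem A]. Young (2026) improves this to $N-O(N^{3/4})$. We need only the following consequence.

**(H)** *There is a positive multiple $A$ of four such that an $N\times m$ sign matrix with orthogonal columns exists whenever $4\mid N$ and $N\ge Am$.*

For the rest of Section 2, $m\ge4$ is even, and
$$\Sigma=\begin{pmatrix}0&I_{m/2}\\ I_{m/2}&0\end{pmatrix}.$$

**Definition 2.1.** A matrix $V$ with $m$ columns has *offset* $(\delta,\delta')$ if $V^TV=\gamma I+\delta J+\delta'\Sigma$ for some $\gamma$.

Offsets add when matrices are stacked.

**Lemma 2.3.** *Let $k\ge0$ and $N\ge2A(k+3)m$ be integers. Suppose that $j\equiv N$ and $j'\equiv0\pmod4$, with $-k\le j\le N/4$ and $0\le j'\le N/4$. Then some $N\times m$ sign matrix has offset $(j,-j')$.*

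*Proof.* Take an $Am\times m$ matrix from (H), change column signs so that its first row is $\mathbf 1^T$, and delete that row. The result has offset $(-1,0)$. Stack $k$ copies of it and insert $j+k$ rows $\mathbf 1^T$.

Next append $[H,H]$ and $[H',-H']$, where $H$ and $H'$ have $m/2$ orthogonal columns and have $Am$ and $Am+j'$ rows, respectively. The offset is now $(j,-j')$. There remain $N-(k+2)Am-j-j'$ rows to fill. This number is a multiple of four and is at least $Am$, so (H) supplies them with offset $(0,0)$. ∎

Two-level designs change $j$ only in steps of four. Three levels remove this restriction.

**Lemma 2.4.** *Let $4\mid N$ and $N\ge64Am$. Let $u,u'$ be integers in $[0,N/8]$ with $8\mid u'$. Then there is a $3N\times m$ matrix with offset $(u,-u')$ whose rows form $N$ triples, on each of which every column takes the values $-1,0,1$.*

*Proof.* Let $v$ be the least even integer with $3^v\ge m$. Then $N_1=(3^v-1)/2$ is a multiple of four, and $N_1\le9m/2$. Label the columns by distinct vectors $y\in\mathbb F_3^v$. Choose one nonzero vector $x$ from each of the $N_1$ one-dimensional subspaces. For each such $x$, form three rows with entries $r+x\cdot y$, $r\in\mathbb F_3$, writing residues as $-1,0,1$.

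Two distinct columns agree on $(3^{v-1}-1)/2$ triples, each contributing $2$ to their inner product. The other $3^{v-1}$ triples each contribute $-1$. This array thus has offset $(-1,0)$.

Stack $k$ copies, where $0\le k\le7$ and $8\mid u+k$. Since $N-kN_1\ge N/2$, Lemma 2.3 gives a sign matrix with $N-kN_1$ rows and offset $((u+k)/2,-u'/2)$. Append its Kronecker product with $(-1,0,1)^T$. ∎

### 2.3. Main results

We first record a version of the design of Sun, Liu and Lin (2009) with arbitrary weights. It is written as a rotated factorial design, in the spirit of Steinberg and Lin (2006).

**Lemma 2.5.** *For any real $x_1,\dots,x_k$, there is a $2^k\times2^{k-1}$ matrix $Z$ with $Z^TZ=2^k(\sum_ix_i^2)I$, each column of which lists the $2^k$ sums $\pm x_1\pm\dots\pm x_k$. In particular, $Z^T\mathbf 1=0$.*

*Proof.* Let $\epsilon_1,\dots,\epsilon_k$ be the standard basis of $\mathbb F_2^k$. Index the rows by $\xi\in\mathbb F_2^k$ and the columns by the vectors $y$ of even weight. Set
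$$Z(\xi,y)=\sum_{i=1}^k x_i\,\sigma_i(y)\,(-1)^{\xi\cdot(y+\epsilon_i)},\qquad \sigma_i(y)=(-1)^{y_1+\dots+y_{i-1}}.$$
The linear map $v\mapsto v+(\sum_iv_i)y$ is an involution, so the vectors $y+\epsilon_i$ form a basis. This gives the entries and the norm of each column.

Distinct columns $y,y'$ involve a common character of $\xi$ only when $y'=y+\epsilon_i+\epsilon_j$ for some $i<j$. Their inner product is then
$$2^kx_ix_j\{\sigma_i(y)\sigma_j(y')+\sigma_j(y)\sigma_i(y')\}.$$
It vanishes because $\sigma_i(y')=\sigma_i(y)$ and $\sigma_j(y')=-\sigma_j(y)$. ∎

When $x_i=2^{i-2}x$ for all $i$, the sums in Lemma 2.5 form the set $xL_{2^k}$.

**Lemma 2.6.** *There is an absolute constant $A'$ such that, for every $\ell\ge A'm$, some $\mathrm{LH}(\ell,m)$ has offset $(\delta,0)$ with $0\le\delta\le\ell^2$.*

*Proof.* Choose $t=2^k\in[\sqrt\ell,2\sqrt\ell)$, and write $\ell=tN+g$ with $4\mid N$ and $0\le g<4t$. Take $Z$ from Lemma 2.5 with $x_i=2^{i-2}N$ for $i<k$ and $x_k=tN/4+g/2$. Take an $N\times\lfloor N/A\rfloor$ matrix $H$ from (H). Every column of
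$$H\otimes Z+(l_N\otimes\mathbf 1_t)\mathbf 1^T$$
lists the set $\pm x_k+L_{tN/2}=L_\ell\setminus L_g$. Inserting the $g$ constant runs $l_g\mathbf 1^T$ gives a Latin hypercube.

Since $Z^T\mathbf 1=0$, its Gram matrix is $\gamma I+\delta J$, where
$$\delta=tC_N+C_g\le\ell^2/12+O(\ell^{3/2}).$$
It has $(1+o(1))\ell/(2A)$ columns. For large $A'$, we may retain $m$ of them. ∎

Kronecker sums of this kind, and the stacking of designs on disjoint sets of levels, were used by Lin et al. (2010). We now show how to give a stacked design an exactly prescribed offset.

**Definition 2.2.** A set $S\subset(0,s]$, contained in $\mathbb Z$ or in $\frac12+\mathbb Z$, is *$s$-regular* if it is a disjoint union of at most $100$ arithmetic progressions with the following properties. Each has difference $1$ or $2$, each has at least $s/100$ terms, and at least one has difference $1$.

**Theorem 2.1.** *There is an absolute constant $\Lambda$ with the following property. Let $s\ge\Lambda m$, let $S$ be $s$-regular, and suppose that*
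$$|\delta|\le s^2,\qquad \delta+2\sum_{x\in S}x^2\in\mathbb Z,\qquad 0\le\delta'\le s^3/\Lambda,\qquad \delta'\in8\mathbb Z .$$
*Then there is a matrix with offset $(-\delta,-\delta')$, each of whose $m$ columns lists $S\cup(-S)$.*

*Proof.* Implied constants in this proof are absolute, and $\Lambda$ is taken sufficiently large.

Choose $\nu$ with $s/400<3\cdot2^\nu\le s/200$. Reserve the last $3\cdot2^\nu$ terms of a progression with difference $1$. Call this set $S_0$, and let $a_1$ be its midpoint. With $N=2^{\nu-2}$, we have $N\asymp a_1\asymp s$.

Each progression of $S\setminus S_0$ has the form $b+dL_\ell$, where $d\in\{1,2\}$ and $\ell\ge s/200$. Take an $\mathrm{LH}(\ell,m)$, say $V$, from Lemma 2.6. Take an $\ell\times m$ sign matrix $H$ with offset $(j,0)$, $0\le j\le3$, from Lemma 2.3. Stack $dV+bH$ and $dV-bH$. Each column lists the progression and its negative, and the Gram matrix is $2d^2V^TV+2b^2H^TH$.

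Together, these arrays have offset $(\delta_0,0)$ with $\delta_0=O(s^2)$. By Lemma 2.1,
$$\delta_0\equiv2\sum_{x\in S\setminus S_0}x^2\pmod1 .$$
Also $2\sum_{x\in S_0}x^2$ is an integer, since $|S_0|$ is even. Hence $\delta_1=\delta+\delta_0$ is an integer of size $O(s^2)$. It remains to arrange $S_0\cup(-S_0)$ with offset $(-\delta_1,-\delta')$.

Put $x_i=3\cdot2^{i-2}$ for $1\le i\le\nu$. The elements of $S_0\cup(-S_0)$ are, once each, the numbers
$$\pm a_1\pm x_1\pm\dots\pm x_\nu+r,\qquad r\in\{-1,0,1\}. \tag{2.2}$$
Let $a_2=x_{\lfloor2\nu/3\rfloor}$, $a_3=x_{\lfloor\nu/3\rfloor}$ and $g_i=96a_i^2$. The $g_i$ are multiples of $8$, with
$$g_1\asymp N^2,\qquad g_2\asymp N^{4/3},\qquad g_3\asymp N^{2/3}.$$
Successive division with remainder gives integers satisfying
$$-\delta_1=\sum_{i=1}^3g_iu_i+u_4,\qquad \delta'=\sum_{i=1}^3g_iu_i'+u_4'. \tag{2.3}$$
Here $|u_1|=O(1)$ and $0\le u_1'=O(N/\Lambda)$. The other six coefficients are nonnegative and $O(N^{2/3})$, and $8\mid u_4'$.

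We can therefore choose the following matrices:

- $N\times m$ sign matrices $H_i$ with offsets $(4u_i,-4u_i')$, $i=1,2,3$, by Lemma 2.3;
- a matrix $\Theta$ with $8N$ triples of rows and offset $(u_4,-u_4')$, by Lemma 2.4;
- an $N\times m$ matrix $Z$, consisting of $m$ columns from Lemma 2.5 for the $\nu-2$ weights $x_i$ other than $a_2$ and $a_3$.

Index the triples of $\Theta$ by $(\xi,\eta)\in\{1,\dots,N\}\times\{\pm1\}^3$, and the rows within a triple by $r$. Form the matrix whose row $(\xi,\eta,r)$ is
$$Z(\xi,\cdot)+\sum_{i=1}^3a_i\eta_iH_i(\xi,\cdot)+\Theta((\xi,\eta,r),\cdot).$$
Every column lists the numbers (2.2). In the Gram matrix, cross terms involving $\Theta$ vanish on summing over $r$, and all other cross terms vanish on summing over $\eta$. What remains is
$$24Z^TZ+24\sum_{i=1}^3a_i^2H_i^TH_i+\Theta^T\Theta .$$
By (2.3), the offset is $(-\delta_1,-\delta')$. ∎

**Corollary 2.1.** *If $n\ge2\Lambda m$, then some $\mathrm{LH}(n,m)$ satisfies (2.1).*

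*Proof.* Apply Theorem 2.1 to the positive part of $L_n$, with $s=n/2$, $\delta=-e_n$ and $\delta'=0$. Insert a row of zeros if $n$ is odd. ∎

## 3. Designs with nearly $n$ factors

Theorem 2.1 uses many more runs than columns. To avoid this loss, we divide the factors into groups of size $p$ and use that theorem only for runs that are constant within each group. Contrasts within the groups are handled by circulants.

Let $p$ be an odd prime and $c=(p-1)/2$. Given $b_1,\dots,b_c$, define $b:\mathbb Z_p\to\mathbb R$ by $b(0)=0$ and $b(\pm u)=\pm b_u$. For $1\le r\le c$, let $B_r$ be the circulant matrix with entries
$$B_r(x,y)=b(r(x-y)).$$
These matrices are skew-symmetric, commute with one another and satisfy $B_rJ=0$. The off-diagonal entries of each column are $\pm b_1,\dots,\pm b_c$. Jointly, they behave like a Hadamard sequence.

**Lemma 3.1.** *With $\beta=\sum_{u=1}^cb_u^2$, we have $\sum_{r=1}^cB_r^TB_r=\beta(pI_p-J_p)$.*

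*Proof.* Each diagonal entry is $2c\beta=(p-1)\beta$. Replacing $r$ by $-r$ only changes the sign of $B_r$. Hence the entry $(y,y')$, for $y\ne y'$, is
$$\frac12\sum_{r\ne0}\sum_{u}b(u)\,b(u+r(y-y'))=-\frac12\sum_ub(u)^2=-\beta,$$
where we used $\sum_ub(u)=0$. ∎

**Example 3.1.** Take $p=5$ and $(b_1,b_2)=(1,2)$. The first columns of $B_1$ and $B_2$ are $(0,1,2,-2,-1)^T$ and $(0,2,-1,1,-2)^T$, so both matrices are Latin hypercubes. Their periodic autocorrelations at lags $1$ and $2$ are $(0,-5)$ and $(-5,0)$. The two Gram matrices add up to $25I-5J$.

We will substitute the $B_r$ into an orthogonal design. Four sparse matrices will serve to adjust the resulting Gram matrix to an arbitrary run size. Put $(w_1,w_2,w_3,w_4)=(1,1,2,4)$.

**Lemma 3.2.** *Let $q\equiv-1\pmod{4c}$ be prime, and let*
$$h_0=(q+1)16^{(q+1)/2},\qquad h=2^ah_0,\qquad a\ge3. \tag{3.1}$$
*There are $h\times h$ matrices $K_1,\dots,K_c$, $T_1,\dots,T_4$ and $T_1',\dots,T_4'$, with entries $0,\pm1$, such that:*

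(a) *the supports of the $K_r$ partition all positions, $K_r^TK_r=(h/c)I$, and $K_r^TK_{r'}$ is skew-symmetric for $r\ne r'$;*

(b) *the $T_i$ have disjoint supports, $T_i^TT_i=w_iI$, $T_i^TT_{i'}$ is skew-symmetric for $i\ne i'$, and every $K_r^TT_i$ is symmetric;*

(c) *$T_i$ and $T_i'$ have complementary supports, $T_i+T_i'$ is a Hadamard matrix, and $T_i'^{\,T}T_i'=(h-w_i)I$.*

The next lemma allocates the levels. Put $d=1$ for even $n$ and $d=2$ for odd $n$.

**Lemma 3.3.** *Fix a sufficiently large prime $p\equiv3\pmod4$. For every sufficiently large $n$, there are an order $h$ as in (3.1), with $h_0$ bounded in terms of $p$, a number $s$, and positive integers $b_1,\dots,b_c,\omega_1,\dots,\omega_4$ such that:*

(i) *$p^{2/3}h/4\le s\le p^{2/3}h$ and $n\le ph+2s$;*

(ii) *the $p+8$ sets $dL_h$, $\pm b_u+dL_h$ and $\pm\omega_i+dL_h$ are disjoint subsets of $L_n$, and the positive elements of $L_n$ outside them form an $s$-regular set $S$;*

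(iii) *$\displaystyle \frac{ph}{c}\sum_{u=1}^cb_u^2+\sum_{i=1}^4w_i\omega_i^2=C_n-e_n$.*

Both lemmas are proved in the Appendix. We can now prove the main theorem.

**Theorem 3.1.** *For every $\varepsilon>0$ there is an $n_0$ such that, whenever $n\ge n_0$ and $m\le(1-\varepsilon)n$, some $\mathrm{LH}(n,m)$ satisfies (2.1).*

*Proof.* Fix a prime $p$ to which Lemma 3.3 applies, so large that
$$2p^{-1/3}\le\varepsilon,\qquad p^{2/3}\ge4\Lambda,\qquad p\ge64\Lambda .$$
For large $n$, take the objects of Lemmas 3.2 and 3.3. By (i), $ph\ge n/(1+2p^{-1/3})\ge(1-\varepsilon)n$. Since (2.1) is preserved when columns are deleted, it suffices to construct $ph$ columns.

*An auxiliary Latin hypercube.* Let $H$ be a Hadamard matrix of order $h_0$, obtained by doubling Paley's matrix of order $q+1$. Take $Z$ from Lemma 2.5 with $x_i=2^{i-2}h_0$, $1\le i\le a$. Then
$$Y=d\left\{[H\otimes Z,\ H\otimes Z]+(l_{h_0}\otimes\mathbf 1_{2^a})\mathbf 1^T\right\}$$
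is an $h\times h$ matrix, each column of which lists $dL_h$. Its offset is $(\delta_Y,\delta_Y')$, where
$$\delta_Y=d^2\,2^aC_{h_0},\qquad \delta_Y'=d^2hh_0^2(4^a-1)/12 .$$
Thus $\delta_Y$ is an integer of size $O_p(h)$, and $\delta_Y'$ is a multiple of $8$ that is at most $h^3/3$.

*The circulant part.* Put $M=\sum_i\omega_iT_i$ and
$$X_0=\sum_{r=1}^cK_r\otimes B_r+M\otimes I_p+Y\otimes J_p .$$
Three kinds of cross term disappear from $X_0^TX_0$:

- Those between $K_r\otimes B_r$ and $K_{r'}\otimes B_{r'}$ cancel by (a), since $B_r^TB_{r'}=B_{r'}^TB_r$.
- Those between $K_r\otimes B_r$ and $M\otimes I$ cancel, since $K_r^TM$ is symmetric and $B_r$ is skew-symmetric.
- Those between $K_r\otimes B_r$ and $Y\otimes J$ vanish, since $B_r^TJ=0$.

By (b), $M^TM=(\sum_iw_i\omega_i^2)I$. Lemma 3.1 and (iii) now give
$$X_0^TX_0=(C_n-e_n)I+\left\{-\frac{h\beta}{c}I_h+M^TY+Y^TM+pY^TY\right\}\otimes J_p. \tag{3.2}$$

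*The first inserted runs.* Let $P_1$ be the stack of the eight matrices
$$Y+\omega_iT_i',\qquad Y-\omega_i(T_i+T_i'),\qquad i=1,\dots,4 .$$
By (c),
$$P_1^TP_1=8Y^TY-M^TY-Y^TM+\sum_{i=1}^4\omega_i^2(2h-w_i)I. \tag{3.3}$$

We check which levels have been used. Fix a position $(k,j)$ of $Y$ and write $y=Y(k,j)$. The block $(k,j)$ of $X_0$ is $\pm B_r+M(k,j)I+yJ$ for one value of $r$. In each of its columns, the off-diagonal entries are $y\pm b_1,\dots,y\pm b_c$, and the diagonal entry is $y+M(k,j)$.

If $T_i(k,j)=0$, the $i$th pair of matrices in $P_1$ has entries $y\pm\omega_i$ at $(k,j)$. There is at most one $i$ with $T_i(k,j)\ne0$. For that $i$, the pair has entries $y$ and $y-\omega_iT_i(k,j)$, while the diagonal entry of the block is $y+\omega_iT_i(k,j)$. If there is no such $i$, the diagonal entry is $y$.

In every case, we obtain $y$, $y\pm b_u$ and $y\pm\omega_i$ once each. As $k$ varies, each column of the stack of $X_0$ and $P_1\otimes\mathbf 1_p^T$ therefore lists exactly the $p+8$ sets in (ii).

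*The remaining inserted runs.* Apply Theorem 2.1 to $S$ with $h$ columns and
$$\delta=(p+8)\delta_Y-e_n,\qquad \delta'=(p+8)\delta_Y' .$$
Its hypotheses are verified as follows. We have $s\ge\Lambda h$ by (i), and $|\delta|\le s^2$ for large $n$. Next, $8\mid\delta'$ and
$$0\le\delta'\le ph^3\le64s^3/p\le s^3/\Lambda .$$
Finally, the $(p+8)h$ levels already used have an integer sum of squares, since $4\mid h$. Hence $2\sum_{x\in S}x^2\equiv C_n\equiv-\delta\pmod1$.

Let $P_2$ be the resulting matrix, with a row of zeros added if $n$ is odd. Then
$$X=\begin{pmatrix}X_0\\P_1\otimes\mathbf 1_p^T\\P_2\otimes\mathbf 1_p^T\end{pmatrix}$$
is an $\mathrm{LH}(n,ph)$. By (3.2), (3.3) and the offset of $P_2$, there is a scalar $\gamma$ with
$$X^TX=(C_n-e_n)I+(\gamma I_h+e_nJ_h)\otimes J_p .$$
Every column of a Latin hypercube has squared norm $C_n$. Comparing diagonal entries gives $\gamma=0$, and (2.1) follows. ∎

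**Corollary 3.1.** *As $n\to\infty$ with $n\not\equiv2\pmod4$, we have $m^*(n)/n\to1$. For all residues of $n$, the designs of Theorem 3.1 with $m\ge2$ have the least possible absolute correlations and are type 1 optimal among Latin hypercubes.*

*Proof.* Combine Theorem 3.1 with the bound $m^*(n)\le n-1$ and Lemma 2.2. ∎

## 4. Conclusion

We have determined the maximum number of factors in an orthogonal Latin hypercube asymptotically, for all admissible run sizes. For large $n$, requiring every factor to take $n$ distinct equally spaced levels costs only a vanishing fraction of the $n-1$ available degrees of freedom. The same holds for $n\equiv2\pmod4$, with all correlations equal to $6/\{n(n^2-1)\}$.

The result is asymptotic. The threshold $n_0$ produced by the proof is far beyond practical run sizes, mainly because of the factor $16^{(q+1)/2}$ in (3.1). Smaller arrays in Lemma 3.2 would be of interest. The exact value of $m^*(n)$, and the order of magnitude of $n-m^*(n)$, remain open.

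## Appendix: Proofs of Lemmas 3.2 and 3.3

*Proof of Lemma 3.2.* We combine circulant-type matrices with anticommuting matrices, a method going back to Craigen (1995). The matrices $D_i$ below are taken from Young (2026), and the $U_\nu$ are a variant of his shift matrices. The triple $E,F,G$ and its tensor products also appear there, with the triple credited to Kolpakov (2026). We include a construction for completeness.

Put
$$\alpha=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad\zeta=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad\iota=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\quad W=\alpha+\zeta .$$
The matrices $\alpha,\zeta,\iota$ anticommute in pairs, and $W\iota=-\iota W$. Consider the following symmetric signed permutation matrices.

| $i$ | $E_i$ | $F_i$ | $G_i$ |
|---|---|---|---|
| 1 | $I\otimes\alpha$ | $\zeta\otimes I$ | $\alpha\otimes I$ |
| 2 | $\alpha\otimes\alpha$ | $\alpha\otimes I$ | $\iota\otimes\iota$ |
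| 3 | $I\otimes I$ | $\iota\otimes\iota$ | $I\otimes\alpha$ |
| 4 | $\alpha\otimes I$ | $I\otimes\alpha$ | $I\otimes\zeta$ |

In each row, $F_i$ and $G_i$ anticommute, and $E_i$ commutes with both. In each column, the four supports partition the positions. Let $v_1,\dots,v_4$ be the columns of $W\otimes W$. Set $E=\sum_iE_i\otimes v_iv_i^T$, and define $F$ and $G$ likewise. These are symmetric Hadamard matrices of order $16$, with $EF=FE$, $EG=GE$ and $FG=-GF$.

Put $f=(q+1)/2$. The matrices
$$H_\nu=G^{\otimes(\nu-1)}\otimes F\otimes E^{\otimes(f-\nu)},\qquad1\le\nu\le f,$$
are symmetric Hadamard matrices of order $16^f$. They anticommute in pairs, because any two have exactly one position in which $F$ meets $G$.

Let $U$ be the negacyclic shift of order $2f$, so that $U^T=U^{-1}$ and $U^{2f}=-I$. For $1\le i\le f/2$, put
$$U_{2i-1}=U^i+U^{1-i},\qquad U_{2i}=U^f(U^i-U^{1-i}).$$
The exponents cover each residue modulo $2f$ once, so the supports of the $U_\nu$ partition the positions. Each satisfies $U_\nu^T=U^{-1}U_\nu$. It follows that every $U_\nu^TU_{\nu'}$ is symmetric, and that
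$$U_{2i-1}^TU_{2i-1}+U_{2i}^TU_{2i}=4I .$$
Since $c$ divides $f/2$, the matrices
$$K_r=\sum_{\substack{1\le i\le f/2\\ i\equiv r\ (\mathrm{mod}\ c)}}(U_{2i-1}\otimes H_{2i-1}+U_{2i}\otimes H_{2i})\otimes W^{\otimes a}$$
satisfy (a).

Next put
$$D_1=I_8,\quad D_2=I_4\otimes\iota,\quad D_3=I_2\otimes\iota\otimes W,\quad D_4=\iota\otimes W\otimes W .$$
These have disjoint supports, and $D_i^TD_i=w_iI$. The last three are skew-symmetric and anticommute with one another and with $W^{\otimes3}$. Thus $D_i^TD_{i'}$ is skew-symmetric for $i\ne i'$, and every $W^{\otimes3}D_i$ is symmetric.

Let $R$ be the reversal matrix of order $2f$. Each $U_\nu^T$ is a Toeplitz matrix, so $U_\nu^TR$ is symmetric. Hence
$$T_i=R\otimes I_{16^f}\otimes I_{2^{a-3}}\otimes D_i$$
satisfies (b).

Finally, $T_i=\Pi_i(I_{h/w_i}\otimes W_i)$, where $\Pi_i$ is a signed permutation matrix and $W_i$ is a Hadamard matrix of order $w_i$. Paley's (1933) construction and the standard doubling of skew Hadamard matrices give a skew Hadamard matrix of every order $2^j(q+1)$. So there is a skew-symmetric matrix $Q_i$ of order $h/w_i$, with off-diagonal entries $\pm1$ and $Q_i^TQ_i=(h/w_i-1)I$. Then $T_i'=\Pi_i(Q_i\otimes W_i)$ satisfies (c). ∎

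*Proof of Lemma 3.3.* We use three classical facts.

1. The ratio of consecutive primes in a fixed reduced residue class tends to one, by the prime number theorem for arithmetic progressions.
2. Every positive integer has the form $y_1^2+y_2^2+2y_3^2+4y_4^2$ with integers $y_i$ [Ramanujan (1917); Dickson (1927)].
3. Fix positive $\lambda_1,\dots,\lambda_5$ with sum one. Every large integer $N$ is a sum $\sum_{i=1}^5y_i^2$ of squares of positive integers with $y_i^2=(\lambda_i+o(1))N$ [Wright (1934)].

*Choice of $h$ and $s$.* Put $c_1=c-5$, which is even, and
$$\varphi(z)=\frac{z^3-(z+c_1)^3/p+c_1d^2/4}{3z^2}.$$
For large $p$, we have $\varphi(p^{2/3}/4)<0$ and $\varphi(p^{2/3})>1$. Hence there is a nonempty open interval $\mathcal I\subset(p^{2/3}/4,p^{2/3})$, depending only on $p$ and $d$, on which $|\varphi-0.55|<0.001$.

By the first fact, the numbers $\log_2(q+1)$, for primes $q\equiv-1\pmod{4c}$, are dense modulo one. The condition $n/(2h)-c_1\in\mathcal I$ confines $\log_2h$ to an interval whose length is positive and independent of $n$. A fixed finite set of primes $q$ therefore suffices to meet this condition, with $h$ as in (3.1), for all large $n$. Put $s=n/2-c_1h$. Then $s/h\in\mathcal I$, and (i) holds.

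*The outer levels.* There are $c_1h$ elements of $L_n$ above $s$. We partition them into translates $b_u+dL_h$, $6\le u\le c$. For even $n$, the centers are $s+(2v-1)h/2$, with $1\le v\le c_1$. For odd $n$, they are $s+(2v-1)h\pm\frac12$, with $1\le v\le c_1/2$. All these centers are integers. Summing the squares of these levels and their negatives gives
$$C_n-C_{2s}=2h\sum_{u=6}^cb_u^2+2c_1d^2C_h. \tag{A.1}$$

*The inner levels.* By the second fact, write $C_n-e_n=\sum_iw_iy_i^2$. The integer $ph/c$ is at most $3h$, so we can choose
$$\omega_i\equiv y_i\pmod{ph/c},\qquad|\omega_i-(5+i)s/10|\le2h .$$
Put $\mu=\sum_iw_i\omega_i^2=O_p(h^2)$. Then
$$\beta_0=\frac{c}{ph}(C_n-e_n-\mu)-\sum_{u=6}^cb_u^2$$
is an integer. By (A.1),
$$2h\beta_0=C_{2s}-C_n/p+2c_1d^2C_h-(1-1/p)(e_n+\mu).$$
Since $n=2s+2c_1h$, this gives
$$\beta_0/s^2=\varphi(s/h)+O_p(1/h).$$
Thus $|\beta_0/s^2-0.55|<0.002$ for large $n$. The third fact, with $\lambda_i=i^2/55$, yields positive integers $b_1,\dots,b_5$ with
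$$\sum_{i=1}^5b_i^2=\beta_0,\qquad|b_i-is/10|\le s/200 .$$
This proves (iii).

*The unused levels.* For large $p$, we have $h\le s/400$. The ten translates of $dL_h$ with centers $0,b_1,\dots,b_5,\omega_1,\dots,\omega_4$ then lie within $s/100$ of $0,s/10,\dots,9s/10$, respectively. Their elements are half-odd integers for even $n$ and integers for odd $n$. So all the sets listed in (ii) are disjoint subsets of $L_n$.

The levels in $(0.95s,s)$ are unused. They form a progression with difference $1$ and at least $s/100$ terms.

The levels in $(0,0.95s]$ form $d$ progressions with difference $d$. The positive half of $dL_h$ removes an initial segment from one of them, and each of the other nine translates removes consecutive terms from one of them. At most $11$ progressions remain. Each contains all members of its residue class modulo $d$ in an open interval of length at least $0.04s$, and hence has at least $s/100$ terms. Therefore $S$ is $s$-regular, which proves (ii). ∎

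## References

Cheng, C.-S. (1980). Optimality of some weighing and $2^n$ fractional factorial designs. *Ann. Statist.* **8** 436–446.

Cheng, C.-S. and Kao, M.-H. (2015). Optimal experimental designs for fMRI via circulant biased weighing designs. *Ann. Statist.* **43** 2565–2587.

Craigen, R. (1995). Signed groups, sequences, and the asymptotic existence of Hadamard matrices. *J. Combin. Theory Ser. A* **71** 241–254.

de Launey, W. and Levin, D. A. (2010). A Fourier-analytic approach to counting partial Hadamard matrices. arXiv:1003.4003.

Dickson, L. E. (1927). Integers represented by positive ternary quadratic forms. *Bull. Amer. Math. Soc.* **33** 63–70.

Kolpakov, A. (2026). Hadamard orders in short intervals. Preprint, as cited in Young (2026).

Lin, C. D., Bingham, D., Sitter, R. R. and Tang, B. (2010). A new and flexible method for constructing designs for computer experiments. *Ann. Statist.* **38** 1460–1477.

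Lin, C. D., Mukerjee, R. and Tang, B. (2009). Construction of orthogonal and nearly orthogonal Latin hypercubes. *Biometrika* **96** 243–247.

McKay, M. D., Beckman, R. J. and Conover, W. J. (1979). A comparison of three methods for selecting values of input variables in the analysis of output from a computer code. *Technometrics* **21** 239–245.

Paley, R. E. A. C. (1933). On orthogonal matrices. *J. Math. Phys.* **12** 311–320.

Pang, F., Liu, M.-Q. and Lin, D. K. J. (2009). A construction method for orthogonal Latin hypercube designs with prime power levels. *Statist. Sinica* **19** 1721–1728.

Ramanujan, S. (1917). On the expression of a number in the form $ax^2+by^2+cz^2+du^2$. *Proc. Cambridge Philos. Soc.* **19** 11–21.

Steinberg, D. M. and Lin, D. K. J. (2006). A construction method for orthogonal Latin hypercube designs. *Biometrika* **93** 279–288.

Sun, F., Liu, M.-Q. and Lin, D. K. J. (2009). Construction of orthogonal Latin hypercube designs. *Biometrika* **96** 971–974.

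Sun, F. and Tang, B. (2017). A general rotation method for orthogonal Latin hypercubes. *Biometrika* **104** 465–472.

Wright, E. M. (1934). Proportionality conditions in Waring's problem. *Math. Z.* **38** 730–746.

Ye, K. Q. (1998). Orthogonal column Latin hypercubes and their application in computer experiments. *J. Amer. Statist. Assoc.* **93** 1430–1439.

Young, C. (2026). An asymptotic form of the Hadamard conjecture. arXiv:2612.12372.
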